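\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Which $C^*$-algebras are $\ell$-closed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable $C^*$-algebra $A$ is $\ell$-closed if pointwise limits of
liftable homomorphisms $A\to B/I$ are always liftable. Among
subhomogeneous algebras, we show that these are exactly the
\emph{semiprojective} ones. Thus $C(X)$ is $\ell$-closed if and only if
$X$ is an ANR with $\dim X\le 1$. We also characterize all unital
$\ell$-closed algebras; those with the lifting property are exactly the
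$\ell$-open ones. This answers several questions of Blackadar and proves,
for subhomogeneous algebras, his conjecture that $\ell$-open algebras are
semiprojective.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact absolute neighborhood retract (ANR), and let $Z$ be a
closed subset of a compactum $Y$. By Borsuk's theory, the maps $Z\to X$
which extend over $Y$ form a set that is both open and closed in the space
of all maps $Z\to X$.

For $C^*$-algebras, extensions are replaced by lifts. We call a
homomorphism $\psi\colon A\to B/I$ \emph{liftable} if the diagram
\[
\xymatrix{
 & B\ar[d]^{\pi}\\
 A\ar[r]_{\psi}\ar@{-->}[ur] & B/I
}
\]
can be completed by a homomorphism. Following Blackadar \cite{B2}, a
separable $C^*$-algebra $A$ is \emph{$\ell$-open} (respectively
\emph{$\ell$-closed}) if, for every separable $B$ and every ideal $I$, the
liftable homomorphisms form an open (respectively closed) set in the
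point-norm topology. If all algebras and homomorphisms are required to be
unital, we add the words ``in $\mathcal C^1$''. The noncommutative
counterpart of an ANR is a \emph{semiprojective} algebra \cite{B1}: for
every increasing sequence of ideals $J_m\subset B$, each homomorphism
$A\to B/\overline{\bigcup J_m}$ lifts to some $B/J_m$.

\begin{ex}\label{E:known}
Here is what is known about these notions.
\begin{itemize}
\item[(a)] Semiprojective algebras are $\ell$-open and $\ell$-closed
\cite{B2}.
\item[(b)] $\ell$-open algebras are $\ell$-closed (Oyetunbi and Tikuisis
\cite{OT}).
\item[(c)] The non-unital free product of infinitely many copies of
$\mathbb C$ is $\ell$-closed but not $\ell$-open \cite[Example 6.3]{B2}.
\item[(d)] For a metrizable compactum $X$, the algebra $C(X)$ is
semiprojective if and only if $X$ is an ANR with $\dim X\le1$
(S{\o}rensen and Thiel \cite{ST}), and if and only if it is $\ell$-open
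\cite{OT}.
\item[(e)] If $X$ is a CW complex and $C(X)$ is $\ell$-closed, then
$\dim X\le3$ (Enders and Shulman \cite{ES1}).
\end{itemize}
\end{ex}

In \cite[\S6]{B2} Blackadar conjectured that $\ell$-open algebras, at
least the finitely generated ones, are semiprojective, and raised the
problem of describing the $\ell$-closed ones. He asked whether
$C^*(\mathbb F_\infty)$, $c$ and $c_0$ are $\ell$-closed, and whether a
limit of normal elements with normal lifts must have a normal lift.

All four questions have a negative answer. The last one can be settled by
hand, and the example shows the idea of the paper. Let $E$ be generated by
the bilateral shift $U$ on $\ell_2(\mathbb Z)$ and the projection $P$ onto
$\ell_2(\mathbb N)$. It has two symbol maps $s_\pm\colon E\to C(S^1)$,
with $s_\pm(U)=z$, $s_+(P)=1$ and $s_-(P)=0$. Let $B$ be the algebra of
sequences $(x_k)$ in $E$ which converge to a multiple $\lambda(1-P)$. The
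map $(x_k)\mapsto(\lambda;s_+(x_1),s_+(x_2),\dots)$ takes $B$ onto
$\mathbb C\oplus\bigoplus_k C(S^1)$. The element
\[
(1;\,z,z/2,\dots,z/m,0,0,\dots)
\]
has the normal lift $(U,U/2,\dots,U/m,1-P,1-P,\dots)$. These elements
converge to $(1;z,z/2,z/3,\dots)$. If $(x_k)$ is a lift of the limit, then
$s_+(x_k)=z/k$ and $s_-(x_k)\to1$. So for large $k$ the operator $x_k$ is
Fredholm of index $-1$, and it is not normal.

Thus the index of a small circle can be compensated on an extra summand,
while in the limit this summand is forced to split off. In
Section~\ref{S:cp} we replace the bilateral shift by a Stinespring
dilation. This gives a description of all unital $\ell$-closed algebras
(Theorem~\ref{T:unital}). For those with the lifting property, in
particular for the nuclear ones, $\ell$-closed and $\ell$-open mean the
same. Our main result, Theorem~\ref{T:main}, states that for subhomogeneous
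algebras, unital or not, both properties are equivalent to
semiprojectivity. It sharpens (e) and extends the last assertion of (d).
Blackadar's conjecture for arbitrary algebras remains open.

The proof of Theorem~\ref{T:main} adapts the method by which Chigogidze and
Dranishnikov \cite{CD} determined when $C(X)$ is projective. They observed
that a Peano continuum of dimension $>1$ contains a circle, and that the
Toeplitz extension of this circle obstructs lifting. In dimension one they
obtained a lift as a limit over approximating trees. S{\o}rensen and Thiel
\cite{ST} carried this over to semiprojectivity, using small circles and
finite graphs. We run the same scheme in spaces of matrix representations,
with the one-dimensional approximations provided by \cite{ENST}.
Semiprojective subhomogeneous algebras were described by Enders \cite{E1};
we do not use his description, but by Theorem~\ref{T:main} it applies to
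the $\ell$-closed ones as well.

\section{Completely positive lifts and liftable homomorphisms}\label{S:cp}

Homomorphisms are $*$-homomorphisms and ideals are closed and two-sided.
The algebras $A$, $B$, $B_k$ are separable. For each $A$ we fix a dense
sequence $(a_i)$ in its unit ball. For maps $\theta,\theta'$ from $A$ to a
$C^*$-algebra which are bounded on that ball, put
\[
d(\theta,\theta')=\sup_i 2^{-i}\|\theta(a_i)-\theta'(a_i)\|.
\]
On homomorphisms $d$ induces the point-norm topology, and following both
maps by a homomorphism does not increase $d$. We write $A^+$ for $A$ with a
new unit adjoined. Unital homomorphisms from $A^+$ are the same as
homomorphisms from $A$. Hence, if $A$ is $\ell$-closed, then $A^+$ is
$\ell$-closed in $\mathcal C^1$.

A \emph{c.p.\ lift} is a completely positive contractive lift. If a unital
map has a c.p.\ lift $\theta$, then it has the unital one
$\theta+\omega(\cdot)(1-\theta(1))$, where $\omega$ is a state. The algebra
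$A$ has the \emph{lifting property} if every completely positive
contraction $A\to B/I$ has a c.p.\ lift. Nuclear algebras and
$C^*(\mathbb F_\infty)$ have this property, by theorems of Choi--Effros and
Kirchberg \cite[Theorems C.3 and 13.1.3]{BO}. For every $A$, the maps
which have a c.p.\ lift form a point-norm closed set \cite{Ar},
\cite[Lemma C.2]{BO}.

The following lemma is a form of Arveson's dilation argument \cite{Ar}; see
\cite{ES2} for related uses of it.

\begin{lem}\label{L:dil}
Let $A$ and $B$ be unital, let $\pi\colon B\to B/I\neq0$ be a quotient map,
and let $\psi\colon A\to B/I$ be a unital homomorphism with a c.p.\ lift.
Let $\sigma$ be a unital representation of $A$ on a nonzero separable
Hilbert space. Then there are a separable unital $C^*$-algebra $E$ and a
projection $e\in E$ with $eEe=B$ such that:
\begin{enumerate}
\item $q(x)=\pi(exe)$ is a homomorphism of $E$ onto $B/I$;
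\item $\psi=q\Pi$ for a unital homomorphism $\Pi\colon A\to E$;
\item there is a unital homomorphism $\sigma'\colon A\to(1-e)E(1-e)$ with
$\ker\sigma'=\ker\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta$ be a unital c.p.\ lift of $\psi$. The Stinespring construction
for Hilbert modules \cite[Theorem 5.6]{La} gives a Hilbert $B$-module $M$
and a unital homomorphism $\Pi\colon A\to\mathcal L(B\oplus M)$ with
$e\Pi(a)e=\theta(a)$. Here $e$ is the projection onto $B$, and
$e\mathcal L(B\oplus M)e=B$. Replace $\Pi$ by its countably infinite
multiple. The complement of the first copy of $B$ is then isomorphic to
$\ell_2\otimes(B\oplus M)$, so it carries a multiple $\sigma'$ of $\sigma$.

Let $E$ be generated by $B$, $\Pi(A)$ and $\sigma'(A)$. The map $q$ is
unital and completely positive, and it is multiplicative on each of these
three subalgebras. So all three lie in its multiplicative domain
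\cite[Proposition 1.5.7]{BO}, and $q$ is a homomorphism on $E$.
\end{proof}

The algebra of sequences in the next proof is of the kind used in
\cite[Theorem 4.1]{B2} and \cite{OT}. The new point is that no lift of
$\psi_k$ by a homomorphism is assumed to exist.

\begin{pro}\label{P:lift}
Let $A$ be unital and $\ell$-closed in $\mathcal C^1$. Let $b,c\in A$
satisfy $bAc=0$, and suppose that $\sigma(b)=1$ for some nonzero unital
representation $\sigma$. Let
\[
\phi_k\colon A\to B_k,\qquad \psi_k\colon A\to B_k/I_k\ne0
\]
be unital homomorphisms such that $\phi_k(c)=1$, each $\psi_k$ has a c.p.\
lift, and $d(\pi_k\phi_k,\psi_k)\to0$. Then for large $k$ there are unital
homomorphisms $\tilde\psi_k\colon A\to B_k$ which lift $\psi_k$ and satisfy
$d(\tilde\psi_k,\phi_k)\to0$.
\end{pro}

\begin{proof}
We may take $\sigma$ on a separable space. Apply Lemma~\ref{L:dil} to
$\psi_k$ to get $E_k$, $e_k$, $q_k$, $\Pi_k$ and $\sigma_k'$. Put
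$\phi_k'=\phi_k+\sigma_k'\colon A\to E_k$. This is a unital homomorphism,
and $q_k\phi_k'=\pi_k\phi_k$. Since $bc=0$, we have $\phi_k(b)=0$ and
$\sigma(c)=0$. Therefore
\begin{equation}\label{eq:bc}
\phi_k'(c)=e_k,\qquad \phi_k'(b)=1-e_k .
\end{equation}

Consider the separable unital algebra
\[
D=\Big\{(a;x_1,x_2,\dots)\in A\oplus\prod_kE_k:\
\|x_k-\phi_k'(a)\|\to0\Big\}
\]
and the homomorphism $Q(a;x_1,x_2,\dots)=(a;q_1x_1,q_2x_2,\dots)$ on $D$.
Each $q_k$ is onto, so $Q(D)$ consists of all $(a;y_1,y_2,\dots)$ with
$\|y_k-\pi_k\phi_k(a)\|\to0$. Hence $\Psi=(\id;\psi_1,\psi_2,\dots)$ is a
unital homomorphism $A\to Q(D)$. It is the pointwise limit, as
$m\to\infty$, of the liftable homomorphisms
\[
Q\circ(\id;\Pi_1,\dots,\Pi_m,\phi_{m+1}',\phi_{m+2}',\dots).
\]
So $\Psi$ has a unital lift to $D$. Its first coordinate is the identity.
Its other coordinates are unital homomorphisms $\eta_k\colon A\to E_k$ with
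\[
q_k\eta_k=\psi_k,\qquad \|\eta_k(a)-\phi_k'(a)\|\to0\quad(a\in A).
\]

Now we split off the extra summand. The ideals $J_b$ and $J_c$ generated by
$b$ and $c$ are orthogonal. By \eqref{eq:bc} we have
$\|\eta_k(b+c)-1\|\to0$, so
$\eta_k(A)=\eta_k(J_b)\oplus\eta_k(J_c)$ for large $k$. Let $p_k$ be the
unit of $\eta_k(J_c)$. It commutes with $\eta_k(A)$, and
$p_k\eta_k(b+c)=\eta_k(c)$. By \eqref{eq:bc} again, $\|p_k-e_k\|\to0$. The
projection $q_k(p_k)$ is then close to $q_k(e_k)=1$, so it equals $1$ for
large $k$.

Let $u_k$ be the unitary part of the invertible element
$e_kp_k+(1-e_k)(1-p_k)$. Then $\|u_k-1\|\to0$, $q_k(u_k)=1$ and
$u_kp_ku_k^*=e_k$. The formula
\[
\tilde\psi_k(a)=u_kp_k\eta_k(a)u_k^*
\]
defines a unital homomorphism into $e_kE_ke_k=B_k$. It lifts $\psi_k$, and
the distance from $\tilde\psi_k(a)$ to $e_k\phi_k'(a)=\phi_k(a)$ tends to
zero.
\end{proof}

\begin{thm}\label{T:unital}
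For a separable unital $C^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is $\ell$-closed;
\item there is $\delta>0$ such that, for all $B$ and $I$, a homomorphism
$A\to B/I$ is liftable whenever it has a c.p.\ lift and lies at distance
$<\delta$ from a liftable homomorphism.
\end{enumerate}
If $A$ has the lifting property, then $A$ is $\ell$-closed if and only if
it is $\ell$-open.
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$. A limit of liftable homomorphisms has a c.p.\ lift, so
(2) applies to it.

$(1)\Rightarrow(2)$. Suppose that (2) fails. Then there are homomorphisms
$\phi_k\colon A\to B_k$ and non-liftable homomorphisms
$\psi_k\colon A\to B_k/I_k$ with c.p.\ lifts, such that
$d(\pi_k\phi_k,\psi_k)\to0$. Put $p_k=\phi_k(1)$. For large $k$, the
projections $\psi_k(1)\neq0$ and $\pi_k(p_k)$ are conjugate by unitaries
$e^{ih_k}$ with $\|h_k\|\to0$, and these unitaries lift to $B_k^+$. After
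conjugating $\psi_k$ and replacing $B_k$ by $p_kB_kp_k$, we may assume that
$\phi_k$ and $\psi_k$ are unital.

Extend them to $A^+=A\oplus\mathbb C$ by zero on the second summand. Apply
Proposition~\ref{P:lift} to $A^+$, with $c=(1,0)$, $b=(0,1)$ and $\sigma$
the projection onto $\mathbb C$. It shows that $\psi_k$ is liftable for
large $k$, a contradiction.

If $A$ has the lifting property, then (2) implies that $A$ is $\ell$-open.
The converse is Example~\ref{E:known}(b).
\end{proof}

\begin{cor}
$C^*(\mathbb F_\infty)$ is not $\ell$-closed.
\end{cor}

\begin{proof}
It has the lifting property and is not $\ell$-open
\cite[Example 6.4]{B2}.
\end{proof}

\begin{cor}
A unital Kirchberg algebra $A$ satisfying the UCT is $\ell$-closed if and
only if it is semiprojective.
\end{cor}

\begin{proof}
Let $A$ be $\ell$-closed. By Enders' theorem \cite{E2} it suffices to show
that $K_*(A)$ is finitely generated. Take $\delta$ from
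Theorem~\ref{T:unital}. Applying (2) to $C([0,1],B)\to B\oplus B$, we see
that homomorphisms $A\to B$ at distance $<\delta$ are homotopic.

The algebra $A$ is an inductive limit of unital UCT Kirchberg subalgebras
with finitely generated $K$-theory \cite[Proposition 8.4.13]{Ro}. Choose
one of them, $A_0$, within $\delta/4$ of each $a_i$ with
$2^{1-i}\ge\delta$. Suppose that $K_*(A_0)\to K_*(A)$ is not onto. Let $B$
be the unital UCT Kirchberg algebra with
$K_0(B)=K_1(B)=\mathbb Q/\mathbb Z$ and $[1]=0$. There is a nonzero graded
homomorphism $\kappa\colon K_*(A)\to K_*(B)$ which vanishes on the image of
$K_*(A_0)$. Since $K_*(B)$ is divisible, elements of $KK(A,B)$ and
$KK(A_0,B)$ are the same as graded homomorphisms of $K$-groups.

By the Kirchberg--Phillips theorem \cite[Theorem 8.2.1]{Ro}, there are
unital homomorphisms $\phi,\psi\colon A\to B$ inducing $\kappa$ and $0$,
and their restrictions to $A_0$ are approximately unitarily equivalent.
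Then $d(\phi,\Ad u\circ\psi)<\delta$ for some unitary $u$. Hence
$\kappa=0$, a contradiction.
\end{proof}

Both hypotheses in the last assertion of Theorem~\ref{T:unital} are needed.
For the unit this is shown by Example~\ref{E:known}(c), and for the lifting
property by the next example.

\begin{ex}
Take a separable unital $C^*$-algebra $D$ and a unital homomorphism
$\theta\colon D\to B_0/I_0$ without a c.p.\ lift \cite{An}. Let $A$ be the
universal $C^*$-algebra of the operator system $D$ \cite{KW}. It is
generated by $D$, and unital completely positive maps from $D$ extend
uniquely to unital homomorphisms from $A$.

Suppose that $\psi\colon A\to B/I$ has a c.p.\ lift and is close enough to
a liftable homomorphism. Then $\psi(1)$ lifts to a projection $p$, and
$\psi|_D$ has a unital c.p.\ lift into $pBp$. This lift extends to a
homomorphism lifting $\psi$. So $A$ is $\ell$-closed by
Theorem~\ref{T:unital}.

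For a state $\omega$ on $D$, the maps $(1-t)\omega(\cdot)1+t\theta$ extend
to a path of homomorphisms $A\to B_0/I_0$. It is liftable at $t=0$ and not
at $t=1$. Since $[0,1]$ is connected, $A$ is not $\ell$-open.
\end{ex}

\section{Topological preliminaries}

We need a local form of \cite[Proposition 3.1]{CD}; compare the proof of
\cite[Proposition 3.1]{ST}.

\begin{pro}\label{P:circle}
Let $Y$ be a locally compact, locally connected, separable metrizable space
with $\dim Y>1$. Then there is a point of $Y$ every neighborhood of which
contains a topological circle.
\end{pro}

\begin{proof}
By the countable sum theorem, some point has only neighborhoods of
dimension $>1$. This point has arbitrarily small neighborhoods which are
Peano continua \cite[Chapter I, \S15]{Wh}. Each of them contains a circle
by \cite[Proposition 3.1]{CD}.
\end{proof}

A metric compactum $R$ is $LC^1$ if for every $\epsilon>0$ there is
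$\delta>0$ such that, for $j=0,1$, each map $S^j\to R$ with image of
diameter $<\delta$ extends to a map $D^{j+1}\to R$ with image of diameter
$<\epsilon$. For a unital algebra $A$, let $R_n(A)$ be the space of unital
homomorphisms $A\to M_n$ with the metric $d$. It is compact and may be
empty.

By a \emph{complex} we mean a one-dimensional noncommutative CW complex
\[
C=\{(v,f)\in F_0\oplus C([0,1],F_1):\ f(0)=\beta_0(v),\ f(1)=\beta_1(v)\},
\]
where $F_0$ and $F_1$ are finite-dimensional, $F_1=0$ being allowed, and
$\beta_0,\beta_1$ are unital homomorphisms. Complexes are semiprojective
\cite[Theorem 6.2.2]{ELP}. The \emph{degree} of $C$ is the largest size of
a matrix block of $F_0$ or $F_1$. This is also the largest dimension of an
irreducible representation of $C$.

A unital homomorphism $A\to C$ consists of a unital homomorphism
$v\colon A\to F_0$ and, for each block $M_n$ of $F_1$, a path in $R_n(A)$.
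The end points of this path are the corresponding components of $\beta_0v$
and $\beta_1v$.

\begin{pro}\label{P:homotopy}
Let $A$ be unital, and let $R_n(A)$ be $LC^1$ for $n\le N$. Then there is
$\delta>0$ such that any two unital homomorphisms $\phi,\psi$ from $A$ to a
complex of degree $\le N$ with $d(\phi,\psi)<\delta$ are homotopic.
\end{pro}

\begin{proof}
Choose $\epsilon$ so that loops of diameter $<\epsilon$ in $R_n(A)$,
$n\le N$, are null-homotopic. Choose $\delta$ so that points at distance
$<\delta$ in these spaces are joined by paths of diameter $<\epsilon/4$.
Working block by block, join the $F_0$-components of $\phi$ and $\psi$ by a
path of diameter $<\epsilon/4$.

For each block $M_n$ of $F_1$ we now have a map from the boundary of a
square to $R_n(A)$. Its horizontal sides come from $\phi$ and $\psi$, and
its vertical sides have diameter $<\epsilon/4$. Cut the square into
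vertical strips whose horizontal sides have images of diameter
$<\epsilon/4$. Extend the map over each new vertical segment by a path of
diameter $<\epsilon/4$. The boundary of each strip is then a loop of
diameter $<\epsilon$, so the map extends over the square. Together these
extensions give the homotopy.
\end{proof}

\begin{pro}\label{P:retract}
Let $A$ be unital, and let $R_n(A)$ be $LC^1$ for $n\le N$. Let
$C_k\subset A$ be complexes of degree $\le N$ which contain $1_A$ and
satisfy $\operatorname{dist}(a,C_k)\to0$ for all $a\in A$. Then for large
$k$ there are unital homomorphisms $r_k\colon A\to C_k$ such that
$r_k(a)\to a$ for all $a\in A$.
\end{pro}

\begin{proof}
Choose maps $\theta_k\colon A\to C_k$ with
$\|\theta_k(a)-a\|\le\operatorname{dist}(a,C_k)+1/k$. If $\tau_k$ are
unital representations of $C_k$ in a fixed $M_n$, with $k$ running through
an infinite set, then the pointwise limit of $\tau_k\theta_k$ along a free
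ultrafilter is a unital homomorphism. Hence there are $\epsilon_k\to0$ with
the following property. For large $k$ and every unital representation
$\tau$ of $C_k$ of dimension $n\le N$, the map $\tau\theta_k$ lies within
$\epsilon_k$ of a point of $R_n(A)$. Since the spaces $R_n(A)$, $n\le N$,
are $LC^1$, there are also $\epsilon_k'\to0$ such that any two of their
points at distance $\le2\epsilon_k+1/k$ are joined by a path of diameter
$\le\epsilon_k'$.

Fix a large $k$, and write $C_k$ in terms of $F_0$, $F_1$, $\beta_0$,
$\beta_1$. Choose a unital homomorphism $v\colon A\to F_0$ within
$\epsilon_k$ of the $F_0$-component of $\theta_k$. For a block $M_n$ of
$F_1$, let $\theta^t\colon A\to M_n$ be $\theta_k$ followed by evaluation
at $t$ in this block. Subdivide $[0,1]$ so that the path
$t\mapsto\theta^t$ has diameter $\le1/k$ on each piece. At each point $t$
of the subdivision choose an element of $R_n(A)$ within $\epsilon_k$ of
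$\theta^t$. At $t=0$ and $t=1$ we can and do take the components of
$\beta_0v$ and $\beta_1v$. Join consecutive elements by paths of diameter
$\le\epsilon_k'$.

This defines a unital homomorphism $r_k\colon A\to C_k$ with
$d(r_k,\theta_k)\le\epsilon_k+\epsilon_k'+1/k$. So $d(r_k,\id)\to0$.
\end{proof}

\section{The main theorem}

An algebra $A$ is \emph{subhomogeneous} if the dimensions of its
irreducible representations are bounded. Such an algebra is nuclear. Let
$\Prim_n(A)$ be the space of classes of $n$-dimensional irreducible
representations. We use the following standard facts \cite{Fe},
\cite[\S\S3.5, 3.6]{Di}.

The space $\Prim_n(A)$ is locally compact, separable and metrizable, and
$\bigcup_{j\le n}\Prim_j(A)$ is closed in the spectrum of $A$. The
subquotient of $A$ with spectrum $\Prim_n(A)$ is the algebra of sections of
a locally trivial $M_n$-bundle, and its center is $C_0(\Prim_n(A))$. If $A$
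is unital, the irreducible representations form an open subset of
$R_n(A)$. The map from this subset onto $\Prim_n(A)$ is continuous and
open, and has local sections.

\begin{lem}\label{L:far}
Let $A$ be unital, subhomogeneous and infinite-dimensional, and let
$\rho\in R_n(A)$. Then there are $b,c\in A$ and an irreducible
representation $\sigma$ such that $bAc=0$, $\sigma(b)=1$ and $\rho(c)=1$.
\end{lem}

\begin{proof}
Let $m$ be the largest integer for which $\Prim_m(A)$ is infinite. The
irreducible representations of larger dimension give finitely many closed
points of the spectrum. So $\Prim_m(A)$ is open and is the spectrum of an
ideal. The center $C_0(\Prim_m(A))$ of this ideal is central in $A$.

Choose $\sigma\in\Prim_m(A)$ which is not a constituent of $\rho$. Take
$b,g\in C_0(\Prim_m(A))$ such that $b(\sigma)=1$, $bg=b$, and $g$ vanishes
at the $m$-dimensional constituents of $\rho$. Then $\rho(g)=0$, and
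$c=1-g$ is as required.
\end{proof}

\begin{pro}\label{P:local}
Let $A$ be unital, subhomogeneous, infinite-dimensional, and $\ell$-closed
in $\mathcal C^1$. Then $R_n(A)$ is $LC^1$ and $\dim\Prim_n(A)\le1$ for
every $n$.
\end{pro}

\begin{proof}
Since $A$ is nuclear, c.p.\ lifts always exist. By Lemma~\ref{L:far}, we
may therefore apply Proposition~\ref{P:lift} whenever $\phi_k$ is the
homomorphism $\rho\otimes1\colon A\to M_n\otimes B$, for a fixed
$\rho\in R_n(A)$ and a unital $B$.

Suppose that $R_n(A)$ is not $LC^1$. Then for some $\epsilon>0$ and
$j\in\{0,1\}$ there are maps $\psi_k\colon S^j\to R_n(A)$, with images of
diameter tending to $0$, which have no extensions over $D^{j+1}$ of
diameter $<\epsilon$. Passing to a subsequence, we may assume that they
converge uniformly to a constant $\rho$. Regard $\psi_k$ as a homomorphism
$A\to C(S^j,M_n)$. Proposition~\ref{P:lift}, for the quotient map
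$C(D^{j+1},M_n)\to C(S^j,M_n)$, gives extensions which converge uniformly
to $\rho$. This is a contradiction.

In particular $R_n(A)$ is locally connected. Hence so is $\Prim_n(A)$, as
an open image of an open subset of $R_n(A)$. Suppose that
$\dim\Prim_n(A)>1$. By Proposition~\ref{P:circle}, there are embeddings
$\gamma_k\colon S^1\to\Prim_n(A)$ converging uniformly to a point $x$. Let
$s$ be a local section near $x$ with values in $R_n(A)$. For large $k$, the
loops $s\gamma_k$ define homomorphisms $\psi_k\colon A\to C(S^1,M_n)$, and
these converge to the constant $\rho=s(x)$.

Let $\mathcal T$ be the Toeplitz algebra. Apply Proposition~\ref{P:lift} to
the symbol map $M_n(\mathcal T)\to C(S^1,M_n)$. For some $k$ we obtain a
unital lift $\eta\colon A\to M_n(\mathcal T)$ of $\psi_k$. Choose
$f\in C_0(\Prim_n(A))$ with $f(\gamma_k(z))=z$. View $f$ as a central
element of the corresponding subquotient, and lift it to $a\in A$. The
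operator $\eta(a)$ has symbol $z\cdot1_n$, so it is Fredholm of index $-n$.

On the other hand, $\eta(A)''$ is a finite von Neumann algebra, because $A$
is subhomogeneous. So the projections onto $\ker\eta(a)$ and
$\ker\eta(a)^*$ are equivalent in it, and the index is $0$. This
contradiction shows that $\dim\Prim_n(A)\le1$.
\end{proof}

\begin{thm}\label{T:main}
For a separable subhomogeneous $C^*$-algebra $A_0$ the following are
equivalent:
\begin{enumerate}
\item $A_0$ is semiprojective;
\item $A_0$ is $\ell$-open;
\item $A_0$ is $\ell$-closed.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are
Example~\ref{E:known}(a) and (b).

$(3)\Rightarrow(1)$. Finite-dimensional algebras are semiprojective, so we
assume that $A_0$ is infinite-dimensional. Put $A=A_0^+$, and let $N$ bound
the dimensions of its irreducible representations. By
Proposition~\ref{P:local}, all $R_n(A)$ are $LC^1$ and all $\Prim_n(A)$
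have dimension $\le1$.

Elliott, Niu, Santiago and Tikuisis proved that a separable unital
subhomogeneous algebra with $\dim\Prim_n\le1$ for all $n$ is locally
approximated by subalgebras which are complexes
\cite[Theorem C and Remark 2.2(iii)]{ENST}. So there are complexes
$C_k\subset A$ with $\operatorname{dist}(a,C_k)\to0$ for all $a\in A$. They
have degree $\le N$, being subalgebras of $A$, and they contain $1_A$ as
soon as $\operatorname{dist}(1_A,C_k)<1$. Let $\iota_k\colon C_k\to A$ be
the inclusions. After discarding finitely many $k$,
Proposition~\ref{P:retract} gives unital homomorphisms
$r_k\colon A\to C_k$ such that $\alpha_k=\iota_kr_k$ converges pointwise to
the identity.

Take $\delta$ from Proposition~\ref{P:homotopy}, and fix $j$ with
$d(\alpha_j,\id)<\delta$. We claim that
\begin{equation}\label{eq:hom}
\iota_k\simeq\alpha_j\iota_k\qquad\text{for every }k,
\end{equation}
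where $\simeq$ denotes homotopy of homomorphisms. For each $l$ we have
$d(r_l\alpha_j,r_l)<\delta$. So $r_l\alpha_j\simeq r_l$, and hence
$\alpha_l\alpha_j\simeq\alpha_l$. Now fix $k$. As $l\to\infty$, we have
$\alpha_l\iota_k\to\iota_k$ and $\alpha_l\alpha_j\iota_k\to\alpha_j\iota_k$.
Sufficiently close homomorphisms from the semiprojective algebra $C_k$ are
homotopic \cite[Corollary 4.3]{B2}. Therefore, for large $l$,
\[
\iota_k\simeq\alpha_l\iota_k\simeq\alpha_l\alpha_j\iota_k
\simeq\alpha_j\iota_k ,
\]
which proves \eqref{eq:hom}.

Let $J_1\subset J_2\subset\cdots$ be ideals of $B$, let
$J=\overline{\bigcup J_m}$, and let $\Phi_0\colon A_0\to B/J$ be a
homomorphism. It suffices to treat separable $B$ \cite[2.2]{ST}. Extend
$\Phi_0$ to a unital homomorphism $\Phi\colon A\to B^+/J$. Since $C_j$ is
semiprojective, $\Phi\iota_j$ lifts to $B^+/J_m$ for some $m$. We show that
this one $m$ serves for all the complexes.

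For every $k$, the homomorphism
$\Phi\alpha_j\iota_k=(\Phi\iota_j)r_j\iota_k$ lifts to $B^+/J_m$. By
\eqref{eq:hom} it is homotopic to $\Phi\iota_k$. Blackadar's homotopy
lifting theorem \cite[Theorem 5.1]{B2} says that, for a semiprojective
domain, a homomorphism homotopic to a liftable one is liftable. So
$\Phi\iota_k$ lifts to $B^+/J_m$, and hence so does
$\Phi\alpha_k=(\Phi\iota_k)r_k$.

The restrictions $\Phi\alpha_k|_{A_0}$ converge pointwise to $\Phi_0$.
Since $A_0$ is $\ell$-closed, $\Phi_0$ lifts to $B^+/J_m$. The lift takes
values in $B/J_m$, because $\Phi_0$ takes values in $B/J$. Thus $A_0$ is
semiprojective.
\end{proof}

\begin{cor}
Let $Y$ be a locally compact separable metrizable space. Then $C_0(Y)$ is
$\ell$-closed if and only if the one-point compactification of $Y$ is an
ANR of dimension $\le1$. In particular, $c$, $c_0$ and $C([0,1]^n)$ for
$n\ge2$ are not $\ell$-closed.
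\end{cor}

\begin{proof}
An algebra is semiprojective if and only if its unitization is \cite{B1}.
Combine this with Theorem~\ref{T:main} and Example~\ref{E:known}(d).
\end{proof}

\end{document}
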